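\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hL}{h_{\mathrm{Liou}}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\numberwithin{equation}{section}

\title[Liouville entropy along the Ricci flow]{Monotonicity of the Liouville entropy along the Ricci flow on weakly pinched surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Manning asked in 2004 whether the Liouville entropy of a closed negatively curved surface is monotone along the normalized Ricci flow. Butt, Erchenko, Humbert and Mitsutani proved that it increases when the curvature is $1/6$-pinched. We prove it when the curvature is $1/625$-pinched. More generally, we bound the derivative of the entropy from below by the variance of the curvature whenever the geodesic curvature of horocycles varies by a factor of at most $25$. This hypothesis follows from bounds on averages of the curvature along geodesics, and it holds for metrics with arbitrarily bad pointwise pinching. The question for all negatively curved metrics remains open.
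\end{abstract}
\maketitle

\section{Introduction}

On a closed negatively curved surface, the normalized Ricci flow deforms the metric, at fixed area, into one of constant curvature \cite{Ham}. Katok \cite{Ka} proved that the limit is extremal for two invariants of the geodesic flow. Among negatively curved metrics of the same area, it has the smallest \emph{topological entropy} and the largest \emph{Liouville entropy} (see Section~\ref{sec:entropy}).

One therefore expects both entropies to approach their limits monotonically. For the topological entropy this is a theorem of Manning \cite{Man}. He left open the case of the Liouville entropy \cite[Question 3]{Man}, which is the subject of this paper.

A metric of Gaussian curvature $K<0$ is \emph{$\delta$-pinched} if $\min|K|\geq\delta\max|K|$. The best result available so far, due to Butt, Erchenko, Humbert and Mitsutani \cite{BEHM}, requires $\delta=1/6$. Our main theorem weakens this requirement by a factor of more than one hundred.

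\begin{theorem}\label{thm:main}
Let $(M,g)$ be a smooth closed surface whose curvature is negative, non-constant and $\frac1{625}$-pinched. Let $(g_t)_{t\geq0}$ be the normalized Ricci flow with $g_0=g$. Then the Liouville entropy $\hL(g_t)$ has positive derivative at every $t\geq0$.
\end{theorem}

\begin{remark}
This is only a partial answer to Manning's question. We do not know how to treat an arbitrary negatively curved metric, and we do not expect $1/625$ to be optimal.
\end{remark}

In dimension two, the \emph{normalized Ricci flow} (NRF) is the equation
\begin{equation}\label{eq:NRF}
\frac{\partial}{\partial t}g_t=-2(K_t-\bar K)g_t,\qquad g_0=g.
\end{equation}
Here $K_t$ is the curvature of $g_t$ and $\bar K$ is its average, which does not depend on $t$. Passing to a double cover does not change the entropy, so we assume throughout that $M$ is oriented.

\subsection{Related results}
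Knieper and Weiss \cite{KW} proved that $\hL$ depends differentiably on a negatively curved metric on a surface. A formula for its derivative in conformal directions was found in \cite{BEHM}, and it is our starting point. The same paper shows, with no pinching assumption, that the mean root curvature increases along the NRF. This quantity is a lower bound for $\hL$. Variations of the harmonic entropy and of the linear drift on surfaces are studied in \cite{BEH2}.

Manning also asked about the topological entropy in higher dimensions \cite[Question 5]{Man}. After a partial result of Thompson \cite{Thom}, Butt, Erchenko and Humbert \cite{BEH} proved that it decreases along the NRF near a hyperbolic metric, with a quantitative bound on the derivative. In dimension at least three, a hyperbolic metric can be a saddle point of the Liouville entropy, by work of Flaminio \cite{Fla}. Surfaces are thus the natural setting for \cite[Question 3]{Man}.

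\subsection{Stability estimate}
We deduce Theorem~\ref{thm:main} from an estimate that does not involve the pinching of $K$. For a unit vector $v$, let $u(v)>0$ be the geodesic curvature of the stable horocycle determined by $v$. Let $u_{\min}$ and $u_{\max}$ be the extreme values of $u$, and set
\[
\Var(K)=\frac1{\mathrm{Area}(M)}\int_M(K-\bar K)^2\,dA .
\]

\begin{theorem}\label{thm:stab}
Let $(M,g)$ be a smooth closed negatively curved surface with $u_{\max}\leq25\,u_{\min}$. Then the NRF starting from $g$ satisfies
\begin{equation}\label{eq:stab}
\frac{d}{dt}\Big|_{t=0}\hL(g_t)\geq\frac{\Var(K)}{2u_{\max}} .
\end{equation}
\end{theorem}

The function $u$ is obtained from $K$ by solving an ordinary differential equation along geodesics. It is therefore controlled by averages of $K$.

\begin{corollary}\label{cor:average}
Let $(M,g)$ be a smooth closed negatively curved surface and let $\ell,k_-,k_+>0$. Suppose that the average of $-K$ over every geodesic segment of length $\ell$ lies in $[k_-,k_+]$, and that
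\begin{equation}\label{eq:window}
\big(\sqrt{k_+}+\ell k_+\big)\Big(\frac1{\sqrt{k_-}}+\ell\Big)\leq25 .
\end{equation}
Then \eqref{eq:stab} holds. In particular, unless $K$ is constant, $g$ is not a critical point of $\hL$ among the conformal metrics of the same area.
\end{corollary}

For example, it suffices that the averages of $-K$ over segments of length one lie between $1/100$ and $1$.

\begin{remark}\label{rem:unpinched}
For every $\delta>0$, every closed surface of negative Euler characteristic carries metrics that satisfy the hypotheses of Corollary~\ref{cor:average} and are not $\delta$-pinched (Proposition~\ref{prop:example}). For these metrics we obtain the sign of the derivative at $t=0$. We do not know whether the condition $u_{\max}\leq25u_{\min}$ is preserved by the NRF.
\end{remark}

\subsection{Strategy of the proof}
Write $q=-K$. Let $X$ be the geodesic vector field, $V$ the vertical vector field and $m$ the Liouville measure. Let $a=Vu$ be the derivative of $u$ along the fibers of the unit tangent bundle. In Section~\ref{sec:derivative} we rewrite the formula of \cite{BEHM} as
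\[
\frac{d}{dt}\Big|_{t=0}\hL(g_t)=\Cov(u,u^2)+2Q,\qquad
Q=\int\big(3ua^2+2uq\beta^2-2qa\beta\big)\,dm,
\]
where $\beta$ is the bounded solution of $X\beta+u\beta=a$. The covariance is nonnegative. The integrand of $Q$ is nonnegative where $q\leq6u^2$, which accounts for the constant of \cite{BEHM}. The difficulty comes from places where the curvature is much larger than $u^2$.

To handle them we use that $K$ is a function on the surface, so that it does not depend on the direction. In Section~\ref{sec:pestov} we turn this into the identity
\[
\int\big((Xa)^2+qa^2+(Xu)^2\big)\,dm=4\int u^2a^2\,dm .
\]
The left side contains $qa^2$ and the right side does not contain the curvature. This is what frees us from a pointwise bound on $q$.

The identity is Pestov's energy identity \cite{PS} applied to the function $u$ itself, and we claim no novelty for it. Solutions of the Riccati equation are commonly used as auxiliary weights in Pestov's identity \cite{SU}, and the integral of $(Vu)^2$ appears in Mitsumatsu's formula for the Godbillon--Vey invariant \cite{Mit,HK}. What is new is its use in the variation of the entropy.

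In Section~\ref{sec:squares} we add this identity to $Q$ and subtract the derivative along the flow of an explicit function of $u$, $a$ and $\beta$. The resulting integrand is a sum of four nonnegative terms. This way of certifying an integral inequality is the method of storage functions from control theory \cite{Wil}.

\section{Preliminaries}

Let $(M,g)$ be a smooth closed oriented surface with $K<0$. Let $SM$ be its unit tangent bundle and $(\varphi_t)$ its geodesic flow. We regard $q=-K>0$ as a function on $SM$.

\subsection{The unit tangent bundle}
Let $X$ be the generator of $(\varphi_t)$, let $V$ be the generator of the rotation of the fibers, and let $H=[V,X]$. The structure equations are
\begin{equation}\label{eq:comm}
[V,X]=H,\qquad[H,V]=X,\qquad[X,H]=-qV .
\end{equation}
All three vector fields preserve the Liouville probability measure $m$. Unless stated otherwise, integrals are taken over $SM$ with respect to $m$. We write
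\[
\Cov(f_1,f_2)=\int f_1f_2-\int f_1\int f_2,\qquad\Var(f)=\Cov(f,f).
\]
For $f=K$ this agrees with the notation of the introduction. Since $q$ is a function on $M$,
\begin{equation}\label{eq:Vq}
Vq=0,\qquad VHq=-Xq .
\end{equation}

Let $\mathcal C_X$ be the algebra of continuous functions $f$ on $SM$ that are differentiable along orbits, with $Xf$ continuous. The invariance of $m$ gives
\begin{equation}\label{eq:ibp}
\int Xf=0\qquad\text{for all }f\in\mathcal C_X .
\end{equation}
If $f$ is continuous and its distributional derivative $Xf$ is continuous, then $f\in\mathcal C_X$, as one sees by mollifying in a flow box.

\subsection{The curvature of horocycles}
The stable bundle of the geodesic flow is spanned by $H-uV$. The function $u$ is positive and solves the Riccati equation
\begin{equation}\label{eq:riccati}
Xu=u^2-q .
\end{equation}
It is of class $C^1$ on $SM$ \cite{HK}. These facts are recalled in \cite[Section 2.2]{BEHM}, where $u$ is denoted by $-w^s$. Multiplying \eqref{eq:riccati} by $u^k$ and integrating gives
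\begin{equation}\label{eq:moments}
\int qu^k=\int u^{k+2},\qquad k=0,1,2 .
\end{equation}

\begin{lemma}\label{lem:bounds}
We have $\sqrt{\min q}\leq u\leq\sqrt{\max q}$. If the average of $q$ over every geodesic segment of length $\ell$ lies in $[k_-,k_+]$, then
\[
u_{\max}\leq\sqrt{k_+}+\ell k_+,\qquad\frac1{u_{\min}}\leq\frac1{\sqrt{k_-}}+\ell .
\]
\end{lemma}

\begin{proof}
At an extremum of $u$ we have $Xu=0$, hence $u^2=q$. This proves the first claim. For the second, fix $v\in SM$ and put $z(s)=u(\varphi_{-s}v)$. Then $z'=q-z^2$, where $q$ is evaluated at $\varphi_{-s}v$.

Choose $v$ with $u(v)=u_{\max}$. For $s\in[-\ell,0]$ we have $z(0)-z(s)\leq\ell k_+$, so $z(s)\geq u_{\max}-\ell k_+$. Moreover,
\[
0\leq z(0)-z(-\ell)\leq\ell k_+-\int_{-\ell}^0z^2\,ds .
\]
Hence $z(s)\leq\sqrt{k_+}$ for some $s\in[-\ell,0]$, and the bound on $u_{\max}$ follows.

Now choose $v$ with $u(v)=u_{\min}$. Then
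\[
0\geq z(0)-z(-\ell)\geq\ell k_--\int_{-\ell}^0z^2\,ds,
\]
so $z(s)\geq\sqrt{k_-}$ for some $s\in[-\ell,0]$. Since $(1/z)'=1-q/z^2\leq1$, we get $1/z(0)\leq1/z(s)+\ell\leq k_-^{-1/2}+\ell$.
\end{proof}

\subsection{Liouville entropy}\label{sec:entropy}
The Liouville entropy $\hL(g)$ is the measure-theoretic entropy of $\varphi_1$ with respect to $m$. By Pesin's formula it equals $\int u$. For $f\in C^\infty(M)$, define
\[
I_f(v)=\int_0^\infty\exp\Big(-\int_0^tu(\varphi_sv)\,ds\Big)\,Hf(\varphi_tv)\,dt .
\]
The integral converges uniformly because $u_{\min}>0$. We have $I_f\in\mathcal C_X$ and
\begin{equation}\label{eq:If}
XI_f=uI_f-Hf .
\end{equation}
We use the following result of Butt, Erchenko, Humbert and Mitsutani, written in our notation.

\begin{proposition}[{\cite[formula (1.3)]{BEHM}}]\label{prop:BEHM}
Let $g_t=e^{2\rho_t}g$, with $\rho_0=0$, be a smooth area-preserving family of metrics, and let $\dot\rho=\partial_t|_{t=0}\rho_t$. Then $t\mapsto\hL(g_t)$ is differentiable at $0$, and
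\[
\frac{d}{dt}\Big|_{t=0}\hL(g_t)=\int\dot\rho\,u+2\int(Vu)\,I_{\dot\rho} .
\]
\end{proposition}

\subsection{The normalized Ricci flow}\label{sec:flow}
The solution of \eqref{eq:NRF} exists for all $t\geq0$, and its curvature satisfies \cite{Ham}
\[
\partial_tK_t=\Delta_{g_t}K_t+2K_t(K_t-\bar K).
\]
By the maximum principle, if $K_0<0$ then $\max K_t$ is nonincreasing and $\min K_t$ is nondecreasing. Thus negative curvature and $\delta$-pinching are preserved. Metrics of constant curvature are fixed points, so backward uniqueness for the Ricci flow \cite{Kot} shows that $K_t$ is non-constant for all $t$ if $K_0$ is.

\section{The derivative of the entropy as a quadratic form}\label{sec:derivative}

\subsection{Transverse derivatives of $u$}
We use the two continuous functions
\[
a=Vu,\qquad p=Hu-uVu .
\]
They are the derivatives of $u$ in the vertical direction and in the stable direction.

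\begin{lemma}\label{lem:transport}
The functions $a$ and $p$ belong to $\mathcal C_X$ and satisfy
\begin{equation}\label{eq:transport}
Xa=ua-p,\qquad Xp=3up-Hq .
\end{equation}
Consequently, for every $\phi\in\mathcal C_X$,
\begin{equation}\label{eq:pairing}
\int\phi\,Hq=\int(ua-Xa)(X\phi+3u\phi).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:riccati}, the function $Xu$ is $C^1$. Using \eqref{eq:comm} and $Vq=0$, we find, in the sense of distributions,
\begin{align*}
Xa&=V(u^2-q)-Hu=2ua-Hu,\\
X(Hu)&=H(u^2-q)-qVu=2uHu-Hq-qa .
\end{align*}
The right sides are continuous, so $a$, $Hu$ and $p$ lie in $\mathcal C_X$. The first line says that $Xa=ua-p$. Next,
\[
Xp=\big(2uHu-Hq-qa\big)-(u^2-q)a-u(2ua-Hu)=3u(Hu-ua)-Hq,
\]
which is the second equation in \eqref{eq:transport}. Finally, \eqref{eq:ibp} gives
\[
\int\phi\,Hq=\int\phi\,(3up-Xp)=\int p\,(X\phi+3u\phi),
\]
and $p=ua-Xa$.
\end{proof}

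\subsection{The quadratic form}
Define
\[
\beta(v)=\int_0^\infty\exp\Big(-\int_0^tu(\varphi_{-s}v)\,ds\Big)\,a(\varphi_{-t}v)\,dt .
\]
Then $\beta\in\mathcal C_X$ and
\begin{equation}\label{eq:beta}
X\beta=a-u\beta .
\end{equation}

\begin{proposition}\label{prop:derivative}
For every negatively curved metric $g$, the NRF starting from $g$ satisfies
\begin{equation}\label{eq:derivative}
\frac{d}{dt}\Big|_{t=0}\hL(g_t)=\Cov(u,u^2)+2Q,
\end{equation}
where
\begin{equation}\label{eq:Q}
Q=\int\big(3ua^2+2uq\beta^2-2qa\beta\big).
\end{equation}
\end{proposition}

\begin{proof}
Along the NRF we have $\dot\rho=q-\int q$. By \eqref{eq:moments}, the first term in Proposition~\ref{prop:BEHM} is
\[
\int\dot\rho\,u=\int u^3-\int u^2\int u=\Cov(u,u^2).
\]
For the second term, note that $I_{\dot\rho}=I_q$. By \eqref{eq:beta}, \eqref{eq:ibp} and \eqref{eq:If},
\[
\int aI_q=\int(X\beta+u\beta)I_q=\int\beta\,(uI_q-XI_q)=\int\beta\,Hq .
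\]
We apply \eqref{eq:pairing} with $\phi=\beta$. Since $X\beta+3u\beta=a+2u\beta$ and $\int aXa=0$, an integration by parts gives
\[
\int\beta\,Hq=\int(ua-Xa)(a+2u\beta)=\int\big(ua^2+2u^2a\beta+2a\,X(u\beta)\big).
\]
Equations \eqref{eq:riccati} and \eqref{eq:beta} give
\[
X(u\beta)=ua-q\beta,\qquad X\big(\tfrac12u^2\beta^2\big)=u^2a\beta-uq\beta^2 .
\]
The first equality turns the last integral into $\int(3ua^2+2u^2a\beta-2qa\beta)$. The second shows that $\int u^2a\beta=\int uq\beta^2$. Hence $\int aI_q=Q$.
\end{proof}

\begin{remark}
Completing the square in $\beta$ gives
\[
Q\geq\int\Big(3u-\frac q{2u}\Big)a^2 .
\]
For a $1/6$-pinched metric, Lemma~\ref{lem:bounds} gives $q\leq6u^2$, and we recover the monotonicity theorem of \cite{BEHM}.
\end{remark}

\section{An energy identity for the curvature of horocycles}\label{sec:pestov}

Pestov's identity is usually stated for smooth functions, and $u$ need not be $C^2$. We therefore prove directly the case we need.

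\begin{proposition}\label{prop:pestov}
For every negatively curved metric,
\begin{equation}\label{eq:pestov}
\int\big((Xa)^2+qa^2-4u^2a^2\big)=-\int(Xu)^2 .
\end{equation}
\end{proposition}

\begin{proof}
We compute $\int a\,Hq$ in two ways. First we integrate by parts along the fibers, which is legitimate because $u$ is $C^1$. By \eqref{eq:Vq} and \eqref{eq:riccati},
\[
\int a\,Hq=-\int u\,VHq=\int u\,Xq=-\int q\,Xu=\int(Xu-u^2)Xu=\int(Xu)^2 .
\]
Second, we apply \eqref{eq:pairing} with $\phi=a$:
\[
\int a\,Hq=\int(ua-Xa)(Xa+3ua)=\int\big(3u^2a^2-(Xa)^2-u\,X(a^2)\big).
\]
By \eqref{eq:ibp} and \eqref{eq:riccati}, we have $-\int u\,X(a^2)=\int(u^2-q)a^2$. Thus
\[
\int a\,Hq=\int\big(4u^2a^2-(Xa)^2-qa^2\big).
\]
Comparing the two expressions proves \eqref{eq:pestov}.
\end{proof}

The right side of \eqref{eq:pestov} and the covariance in \eqref{eq:derivative} together control the variance of the curvature.

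\begin{lemma}\label{lem:variance}
For every negatively curved metric,
\[
\int(Xu)^2=\Var(K)-\Var(u^2),\qquad\Cov(u,u^2)\geq\frac{\Var(u^2)}{2u_{\max}} .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:riccati} and \eqref{eq:moments},
\[
\int(Xu)^2=\int\big(q^2-2qu^2+u^4\big)=\int q^2-\int u^4 .
\]
Since $q$ and $u^2$ have the same mean, this is the first claim. For the second, we write
\[
\Cov(u,u^2)=\frac12\iint\frac{\big(u(v)^2-u(v')^2\big)^2}{u(v)+u(v')}\,dm(v)\,dm(v')
\]
and bound the denominator by $2u_{\max}$.
\end{proof}

\section{Positivity of the derivative}\label{sec:squares}

\subsection{A sum of squares}
Set $\alpha=\frac1{25}$. For $x>0$, define
\begin{equation}\label{eq:gammaR}
\gamma(x)=\frac{27}{25}-x+\frac12\log(2x+\alpha),\qquad
R(x)=3x-3x^2-\alpha-\frac{x^2}{2x+\alpha}.
\end{equation}
These functions are chosen so that
\begin{equation}\label{eq:gammaprime}
1+\gamma'(x)=\frac1{2x+\alpha},\qquad R(x)=3x-4x^2-x^2\gamma'(x)-\alpha .
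\end{equation}

\begin{proposition}\label{prop:squares}
For every negatively curved metric,
\begin{equation}\label{eq:squares}
\begin{split}
Q-\int(Xu)^2=\int\Big[&\frac q{2u+\alpha}\big((2u+\alpha)\beta-a\big)^2+\alpha(u\beta-a)^2\\
&+\big(Xa-\gamma(u)a\big)^2+\big(R(u)-\gamma(u)^2\big)a^2\Big].
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:Q} and \eqref{eq:pestov}, the left side is the integral of
\[
F=3ua^2+2uq\beta^2-2qa\beta+(Xa)^2+qa^2-4u^2a^2 .
\]
Consider the function $L=\alpha u\beta^2+\gamma(u)a^2$, which belongs to $\mathcal C_X$. By \eqref{eq:riccati} and \eqref{eq:beta},
\[
XL=\alpha(u^2-q)\beta^2+2\alpha u\beta(a-u\beta)+\gamma'(u)(u^2-q)a^2+2\gamma(u)\,a\,Xa .
\]
We subtract this from $F$ and collect the terms that contain $q$:
\begin{align*}
F-XL={}&q\Big[(2u+\alpha)\beta^2-2a\beta+\big(1+\gamma'(u)\big)a^2\Big]\\
&+\big[\alpha u^2\beta^2-2\alpha u\beta a\big]+\big[(Xa)^2-2\gamma(u)\,a\,Xa\big]\\
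&+\big(3u-4u^2-u^2\gamma'(u)\big)a^2 .
\end{align*}
By \eqref{eq:gammaprime}, the first bracket equals $\big((2u+\alpha)\beta-a\big)^2/(2u+\alpha)$. The second bracket is $\alpha(u\beta-a)^2-\alpha a^2$, and the third is $(Xa-\gamma(u)a)^2-\gamma(u)^2a^2$. Using \eqref{eq:gammaprime} again, we see that $F-XL$ is the integrand in \eqref{eq:squares}. Since $\int XL=0$, the proposition follows.
\end{proof}

The first three terms in \eqref{eq:squares} are nonnegative, however large the curvature is. The sign of the fourth depends only on the range of $u$.

\begin{lemma}\label{lem:numerical}
We have $\gamma(x)^2\leq R(x)$ for all $x\in\big[\frac1{40},\frac58\big]$.
\end{lemma}

\begin{proof}
The function $x^2/(2x+\alpha)$ is convex, so $R$ is concave. Its minimum on an interval is therefore attained at an endpoint. By \eqref{eq:gammaprime}, the function $\gamma$ increases on $(0,\frac{12}{25}]$ and decreases afterwards, and its maximum is $\gamma(\frac{12}{25})=\frac35$. Evaluating \eqref{eq:gammaR} gives the following values, rounded to four decimal places.
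\[
\begin{array}{c|rrrrrr}
x&0.025&0.05&0.1&0.15&0.25&0.625\\ \hline
\gamma(x)&-0.1490&0.0469&0.2664&0.3906&0.5219&0.5823\\
R(x)&0.0262&0.0846&0.1883&0.2763&0.4068&0.3603
\end{array}
\]
On each of the first four intervals between these points $\gamma$ is monotone, so $\gamma^2$ is largest at an endpoint. On the last interval, $0<\gamma\leq\frac35$. This gives the following bounds.
\[
\begin{array}{c|ccccc}
\text{interval}&[0.025,0.05]&[0.05,0.1]&[0.1,0.15]&[0.15,0.25]&[0.25,0.625]\\ \hline
\gamma^2\leq&0.023&0.072&0.153&0.273&0.36\\
R\geq&0.026&0.084&0.188&0.276&0.36
\end{array}
\]
In each column, the upper bound for $\gamma^2$ does not exceed the lower bound for $R$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Replacing $g$ by $\lambda^2g$ multiplies $u$ and $\hL$ by $\lambda^{-1}$, the curvature by $\lambda^{-2}$, and the time parameter of the NRF by $\lambda^2$. Both sides of \eqref{eq:stab} are thus multiplied by $\lambda^{-3}$, and the hypothesis is unchanged. So we may assume that $u_{\max}=\frac58$. Then $u_{\min}\geq\frac1{40}$.

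Proposition~\ref{prop:squares} and Lemma~\ref{lem:numerical} now give $Q\geq\int(Xu)^2$. By Proposition~\ref{prop:derivative} and Lemma~\ref{lem:variance},
\[
\frac{d}{dt}\Big|_{t=0}\hL(g_t)\geq\frac45\Var(u^2)+2\int(Xu)^2
\geq\frac45\Big(\Var(u^2)+\int(Xu)^2\Big)=\frac45\Var(K).
\]
Since $\frac45=\frac1{2u_{\max}}$, this is \eqref{eq:stab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Section~\ref{sec:flow}, each $g_t$ is $\frac1{625}$-pinched and has non-constant negative curvature. By Lemma~\ref{lem:bounds}, its horocycles satisfy $u_{\max}\leq25u_{\min}$ and $u_{\max}\leq\sqrt{\max|K_t|}$. Applying Theorem~\ref{thm:stab} to $g_t$ gives
\[
\frac{d}{dt}\hL(g_t)\geq\frac{\Var(K_t)}{2\sqrt{\max|K_t|}}>0
\qquad\text{for all }t\geq0 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:average}]
Lemma~\ref{lem:bounds} and \eqref{eq:window} give $u_{\max}\leq25u_{\min}$, so Theorem~\ref{thm:stab} applies. The last assertion follows because the NRF is conformal and preserves the area.
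\end{proof}

\subsection{Metrics with arbitrarily bad pinching}
It remains to justify Remark~\ref{rem:unpinched}.

\begin{proposition}\label{prop:example}
Let $(M,g_{\rm hyp})$ be a closed surface of curvature $-1$ and let $\delta>0$. There is a smooth negatively curved metric, conformal to $g_{\rm hyp}$, which satisfies the hypotheses of Corollary~\ref{cor:average} and is not $\delta$-pinched.
\end{proposition}

\begin{proof}
Fix $\Lambda>1/\delta$ and $x_0\in M$. For small $r>0$, choose a smooth function $\chi_r\colon M\to[0,1]$ supported in the hyperbolic disc $D_r$ of radius $r$ about $x_0$, with $\chi_r(x_0)=1$. Let $\epsilon_r$ be the mean of $\Lambda\chi_r$, and let $\rho_r$ be the solution with mean zero of
\[
\Delta_{g_{\rm hyp}}\rho_r=\Lambda\chi_r-\epsilon_r .
\]
As $r\to0$, the right side tends to $0$ in $L^2$. Hence $\rho_r\to0$ in $H^2$, and therefore uniformly. The curvature of $g_r=e^{2\rho_r}g_{\rm hyp}$ is given by
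\[
-K_{g_r}=e^{-2\rho_r}(1+\Lambda\chi_r-\epsilon_r).
\]
This is positive for small $r$, and the ratio of its maximum to its minimum tends to $1+\Lambda$. So $g_r$ is negatively curved and is not $\delta$-pinched when $r$ is small.

In the universal cover, geodesics of $g_r$ minimize length, and each lift of $D_r$ has $g_r$-diameter at most $3r$ for small $r$. A geodesic therefore spends time at most $3r$ in each lift. The number of lifts met by a segment of length one is bounded independently of $r$. It follows that the average of $-K_{g_r}$ over a segment of length one tends to $1$ as $r\to0$, uniformly in the segment. For small $r$, the hypotheses of Corollary~\ref{cor:average} thus hold with $\ell=1$, $k_-=\frac12$ and $k_+=2$.
\end{proof}

\end{document}
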